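# A short proof of the inverse bounds for homoscedastic location-scale mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bariletto, Le, Rinaldo and Ho bound the $L^1$ distance between two mixture densities from below, in terms of the Wasserstein distance between the mixing measures and the distance between the scale matrices. We give a short, self-contained proof of a stronger statement. An explicit transport shows that two distant mixing measures differ at one controlled frequency. One identity at that frequency gives the super-smooth and ordinary-smooth bounds together, without duality or approximation of test functions. The PDE bound takes one integration by parts. We also give short proofs of the Gaussian, Cauchy and Laplace applications.

## 1. The theorem

Let $B_r$ be the closed ball of radius $r$ about the origin in $\mathbb R^d$. Fix $R>0$, a set $\mathcal X\subseteq B_R$, and $0<\lambda_-<\lambda_+$. Let $\mathbb S$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\lambda_-,\lambda_+]$. Write $\widehat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$. For each $\Sigma\in\mathbb S$, let $f_\Sigma$ be a probability density, and put $\Phi_\Sigma=\widehat{f_\Sigma}$.

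A parameter $G=(P,\Sigma)$ consists of a probability measure $P$ supported in $\mathcal X$ and a matrix $\Sigma\in\mathbb S$. Its mixture density is $p_G=P*f_\Sigma$. For two parameters $G,G'$, put

$$
V=\|p_G-p_{G'}\|_1,\qquad w=W_1(P,P'),\qquad \delta=\|\Sigma-\Sigma'\|_{\rm op}.
$$

We use $w\le 2R$ and $\delta\le\lambda_+$ freely. Positive constants $c,C$ may change from line to line. They depend only on $d,R,\lambda_\pm$ and the constants and exponents in the hypotheses, never on $G,G'$.

The hypotheses of [1] are as follows. Each is required for all parameters and all $\xi$. The functions $\Psi,\Xi:[0,\infty)\to[0,\infty)$ are strictly increasing, $p\ge1$, and $\alpha,\beta>0$.

- **(A1)** $V\ge c\,\Psi(\delta)$.
- **(A2)** $|\Phi_\Sigma(\xi)-\Phi_{\Sigma'}(\xi)|\le C\,\Xi(\delta)\,|\xi|^p\max\{|\Phi_\Sigma(\xi)|,|\Phi_{\Sigma'}(\xi)|\}$.
- **(S)** Super-smooth kernel: $|\Phi_\Sigma(\xi)|\ge e^{-C|\xi|^\alpha}$.
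- **(O)** Ordinary-smooth kernel: $|\Phi_\Sigma(\xi)|\ge c/(1+|\xi|^\beta)$.
- **(D)** PDE inversion: $\beta$ is an integer and $P=\sum_{|\nu|\le\beta}c_\nu(\Sigma)\,\partial^\nu p_G$ as distributions, with each $c_\nu$ Lipschitz on $\mathbb S$.

In [1], (S) and (O) also include matching upper bounds, and (D) requires a nonzero coefficient of top order. We do not need these.

The main result of [1] consists of three inverse bounds.

**Theorem A** ([1, Theorems 2, 3 and 4]). *Assume (A1).*

*(i) Under (A2) and (S),*

$$
V\ge c\Big[\Psi(\delta)+\min\big\{e^{-C/w^\alpha},\ (\Psi\circ\Xi^{-1})(c\,e^{-C/w^\alpha})\big\}\Big].
$$

*(ii) Under (A2) and (O),*

$$
V\ge c\Big[\Psi(\delta)+\min\big\{w^{d+\beta+1},\ (\Psi\circ\Xi^{-1})(c\,w^{d+p+1})\big\}\Big].
$$

*(iii) Under (D),*

$$
V\ge c\Big[\Psi(\delta)+\min\big\{w^{\beta},\ \Psi(c\,w^{\beta})\big\}\Big].
$$

If $\Xi$ is not onto, read $\Xi^{-1}(y)=\inf\{x\ge0:\Xi(x)\ge y\}$ and $\Psi(\infty)=\infty$. For $w=0$ the minima vanish and the theorem is (A1), so we may assume $w>0$.

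We prove the following stronger statement. Throughout, $\kappa=1+d/2$.

**Theorem B.** *Let $w>0$.*

*(i) Under (A2) and (S), either $V\ge c\,e^{-C/w^\alpha}$ or $\Xi(\delta)\ge c\,w^{\kappa+p}$.*

*(ii) Under (A2) and (O), either $V\ge c\,w^{\kappa+\beta}$ or $\Xi(\delta)\ge c\,w^{\kappa+p}$.*

*(iii) Under (D), either $V\ge c\,w^\beta$ or $\delta\ge c\,w^\beta$.*

### Previous work

The only proof of Theorem A that we know is the one in [1]. For (i) and (ii), it takes an optimal Kantorovich potential, extends it by the McShane–Whitney formula, multiplies it by a smooth cutoff, and convolves it with a Jackson kernel (Lemmas 1–4 there). It then applies Fourier inversion, estimates two frequency integrals separately for each smoothness class, and tunes the bandwidth.

For a known scale, inverse bounds go back to Nguyen [2]. He smooths both measures with a band-limited kernel, controls the tails by a moment interpolation inequality, and applies Plancherel's theorem. The introduction of [1] says that this convolution strategy fails when the scales differ. Fourier smoothing inequalities for transport distances, in the tradition of Berry and Esseen, also appear in [3, 4].

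### What is new

We borrow the band-limited smoothing and the use of Plancherel from [2], and add two observations.

1. **Send the tails to the origin.** Moving all mass outside $B_{2R}$ to $0$ brings it closer to every point of $B_R$. This localizes the problem at no cost. It replaces the potential, extension and cutoff of [1], and also the tail estimate of [2].
2. **Work at one frequency and divide by the larger characteristic function.** At a single frequency we may order $G$ and $G'$ as we please. The maximum in (A2) then cancels exactly. The scale error no longer depends on the smoothness class, so (i) and (ii) have the same proof.

The resulting bounds are also better. In (i), the argument of $\Xi^{-1}$ is polynomial in $w$ instead of exponentially small. In (ii), $d$ becomes $d/2$ in both exponents.

For (iii) we keep the idea of [1], which is to integrate by parts against a mollified potential. A one-line clipping replaces its three preparatory lemmas.

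Section 2 is the whole proof. Parts (i) and (ii) use the triangle inequality for $W_1$, Cauchy–Schwarz and Plancherel. Only (iii) uses Kantorovich–Rubinstein duality. Sections 3 and 4 treat specific kernels and are not needed for Theorems A and B.

## 2. The proof

### One frequency detects the distance

**Lemma.** *Let $P,P'$ be probability measures on $B_R$ with $w=W_1(P,P')>0$. Let $Q,Q'$ be probability measures on $\mathbb R^d$ with $W_1(P,Q)\le w/8$ and $W_1(P',Q')\le w/8$. Then there is a $\xi$ with*

$$
|\xi|\le C/w\qquad\text{and}\qquad|\widehat Q(\xi)-\widehat{Q'}(\xi)|\ge c\,w^{\kappa}.
$$

Theorem B needs only $Q=P$ and $Q'=P'$. The extra freedom is used in Section 3.

*Proof.* Fix a nonzero, real, even, smooth function $\varphi$ supported in $B_{1/2}$, and normalize $\widehat\varphi^{\,2}$ to a probability density. This density is a Schwartz function. Its Fourier transform is a multiple of $\varphi*\varphi$, so it vanishes outside $B_1$. Dilate the density to obtain a probability density $K$ with $\int|x|K(x)\,dx=w/8$. Then $\widehat K$ vanishes outside $B_{C/w}$.

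Put $q=Q*K$ and $q'=Q'*K$. These bounded densities are within $W_1$-distance $w/4$ of $P$ and $P'$ respectively.

Let $\mu,\mu'$ be obtained from $q,q'$ by moving all mass outside $B_{2R}$ to the origin. If $|y|>2R$ and $\theta\in B_R$, then $|0-\theta|\le R\le|y-\theta|$. So this move does not increase the cost of any coupling with $P$ or $P'$. Hence $W_1(P,\mu)$ and $W_1(P',\mu')$ are at most $w/4$, and $W_1(\mu,\mu')\ge w/2$.

Now, inside $B_{2R}$, move the surplus $(q-q')_+$ of $\mu$ and the surplus $(q'-q)_+$ of $\mu'$ to the origin. The two measures become equal: each has density $\min(q,q')$ on $B_{2R}$ and its remaining mass at $0$. No mass has travelled farther than $2R$. With Cauchy–Schwarz, Plancherel and $|\widehat K|\le1$, this gives

$$
\frac w2\le 2R\int_{B_{2R}}|q-q'|
\le C\big\|(\widehat Q-\widehat{Q'})\widehat K\big\|_2
\le C\,w^{-d/2}\max_{|\xi|\le C/w}|\widehat Q(\xi)-\widehat{Q'}(\xi)|.\qquad\blacksquare
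$$

### Proof of Theorem B (i) and (ii)

Take $\xi$ from the Lemma, with $Q=P$ and $Q'=P'$. Interchanging $G$ and $G'$ if necessary, assume $|\Phi_\Sigma(\xi)|\ge|\Phi_{\Sigma'}(\xi)|$. Evaluate at $\xi$ the identity

$$
(\widehat P-\widehat{P'})\,\Phi_\Sigma=(\widehat{p_G}-\widehat{p_{G'}})+\widehat{P'}\,(\Phi_{\Sigma'}-\Phi_\Sigma),
$$

and divide by $\Phi_\Sigma(\xi)\ne0$. Since $|\widehat{p_G}-\widehat{p_{G'}}|\le V$ and $|\widehat{P'}|\le1$, (A2) gives

$$
c\,w^\kappa\le\frac{V}{|\Phi_\Sigma(\xi)|}+C\,\Xi(\delta)\,w^{-p}.
$$

One of the two terms on the right is at least half the left side. So either $\Xi(\delta)\ge c\,w^{\kappa+p}$ or $V\ge c\,w^\kappa|\Phi_\Sigma(\xi)|$.

Under (O) we have $|\Phi_\Sigma(\xi)|\ge c\,w^\beta$, which proves (ii). Under (S) we have $|\Phi_\Sigma(\xi)|\ge e^{-C/w^\alpha}$. Since also $w^\kappa\ge c\,e^{-1/w^\alpha}$, this proves (i). $\blacksquare$

### Proof of Theorem B (iii)

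Kantorovich–Rubinstein duality [5, Theorem 1.14] says that $w$ is the supremum of $\int h\,d(P-P')$ over 1-Lipschitz $h:\mathbb R^d\to\mathbb R$. Choose such an $h$ with $h(0)=0$ and integral at least $w/2$. Replace it by $\max(-\rho,\min(h,\rho))$, where $\rho(x)=(2R-|x|)_+$. The new $h$ is 1-Lipschitz, compactly supported, bounded by $2R$, and unchanged on $B_R$.

Fix a smooth probability density $\psi$ supported in $B_1$. Put $t=w/8$ and $u(x)=\int h(x-tz)\psi(z)\,dz$. Then $u\in C_c^\infty$, $|u|\le2R$ and $|u-h|\le t$. For $|\nu|\ge1$ we have $\int\partial^\nu\psi=0$, so

$$
|\partial^\nu u(x)|=t^{-|\nu|}\Big|\int\big(h(x-tz)-h(x)\big)\,\partial^\nu\psi(z)\,dz\Big|\le C\,t^{1-|\nu|}.
$$

Thus $\|\partial^\nu u\|_\infty\le C\,w^{1-\beta}$ for all $0\le|\nu|\le\beta$. The coefficients $c_\nu$ are Lipschitz and bounded on the compact set $\mathbb S$, so (D) gives

$$
\frac w4\le\int u\,d(P-P')
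=\sum_{|\nu|\le\beta}(-1)^{|\nu|}\int\partial^\nu u\,\big(c_\nu(\Sigma)p_G-c_\nu(\Sigma')p_{G'}\big)
\le C\,w^{1-\beta}(V+\delta).
$$

Hence $V+\delta\ge c\,w^\beta$. $\blacksquare$

### Theorem B implies Theorem A

By (A1), $\Xi(\delta)\ge y$ implies $V\ge c\,(\Psi\circ\Xi^{-1})(y)$, and $\delta\ge y$ implies $V\ge c\,\Psi(y)$. Also $w^\kappa\ge c\,w^{d+1}$ and $w^{\kappa+p}\ge c\,e^{-C/w^\alpha}$. So in each part, either alternative of Theorem B bounds $V$ below by a constant times the minimum in Theorem A. Averaging this bound with (A1) proves Theorem A. $\blacksquare$

## 3. Gaussian, Cauchy and Laplace kernels

Theorem A takes (A1) as a hypothesis. For the three kernels treated in [1], it too has a short proof. For $x>0$ put

$$
E_C(x)=\exp\Big(-\frac Cx\log\Big(2+\frac1x\Big)\Big),
$$

and set $E_C(0)=0$. This function is increasing.

**Theorem C.** *The following bounds hold for all $G,G'$.*

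| Kernel | $\Phi_\Sigma(\xi)$ | Bound |
|---|---|---|
| Gaussian | $\exp(-\xi^\top\Sigma\xi/2)$ | $V\ge c\,[E_C(w^2)+E_C(\delta)]$ |
| Cauchy | $\exp(-\sqrt{\xi^\top\Sigma\xi})$ | $V\ge c\,[e^{-C/w}+\delta^2]$ |
| Laplace | $(1+\xi^\top\Sigma\xi/2)^{-1}$ | $V\ge c\,[w^2+\delta]$ |

The last two rows are the inequalities of [1, Theorems 7 and 8]. The first implies the inequality of [1, Theorem 5], whose $\delta$-term is equivalent to ours and whose $w$-term is doubly exponentially small. It turns a polynomial $L^1$ rate into the $W_1$ rate $(\log\log n/\log n)^{1/2}$ for arbitrary covariance matrices.

We claim no priority for this Gaussian rate. The recent paper [6] obtains the same order in an Orlicz–Wasserstein distance for known covariance. It also treats unknown covariance, and shows that the order of the covariance bound in [1] is optimal.

*Proof.* It suffices to bound $V$ below by each summand separately. For the scale bounds, assume $\delta>0$ and project onto a line, as in [1]. After possibly interchanging $G$ and $G'$, there is a unit vector $v$ with

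$$
\sigma^2-\sigma'^2=\delta,\qquad\text{where }\ \sigma^2=v^\top\Sigma v,\quad\sigma'^2=v^\top\Sigma'v.
$$

Let $U=v\cdot\theta$ and $U'=v\cdot\theta'$, where $\theta\sim P$ and $\theta'\sim P'$. Both lie in $[-R,R]$.

**Gaussian scale.** A power of the sine replaces the Hermite polynomials and tail truncation of [1]. Let $Y=U+\sqrt\delta\,N$, with $N$ an independent standard normal variable. For $|s|\le1$,

$$
|\mathbb Ee^{isY}-\mathbb Ee^{isU'}|=e^{\sigma'^2s^2/2}\,|\widehat{p_G}(sv)-\widehat{p_{G'}}(sv)|\le e^{\lambda_+/2}V.
$$

For even $m\ge5R$, let $g(x)=\sin^m(x/m)\ge0$. By the binomial theorem, $g$ is a linear combination of functions $e^{isx}$ with $|s|\le1$, and the absolute values of its coefficients sum to $1$. Moreover $g\le(R/m)^m$ on $[-R,R]$, and $g\ge(2R/m)^m$ on $[4R,5R]$. Finally,

$$
\Pr(4R\le Y\le5R)\ge R\,(2\pi\lambda_+)^{-1/2}e^{-18R^2/\delta}\ge e^{-C/\delta}.
$$

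Therefore

$$
e^{\lambda_+/2}V\ge\mathbb Eg(Y)-\mathbb Eg(U')\ge(R/m)^m\big(2^me^{-C/\delta}-1\big).
$$

Take the least even $m\ge5R$ for which the last factor is at least $1$. Then $m\le C/\delta$, and so $V\ge c\,E_C(\delta)$.

**Gaussian location.** Write $\Sigma-\Sigma'=A-A'$, where $A,A'$ are positive semidefinite with norm at most $\delta$. Put $Q=P*N(0,A)$ and $Q'=P'*N(0,A')$. These are within $W_1$-distance $\sqrt{d\delta}$ of $P$ and $P'$. With $S=\Sigma-A=\Sigma'-A'\preceq\lambda_+I$, we have

$$
|\widehat Q(\xi)-\widehat{Q'}(\xi)|=e^{\xi^\top S\xi/2}\,|\widehat{p_G}(\xi)-\widehat{p_{G'}}(\xi)|\le e^{\lambda_+|\xi|^2/2}\,V.
$$

If $\sqrt{d\delta}\le w/8$, the Lemma gives $V\ge c\,w^\kappa e^{-C/w^2}$. Otherwise $\delta>w^2/(64d)$, and the scale bound applies. In both cases $V\ge c\,E_C(w^2)$ after enlarging $C$.

**Cauchy.** The scale argument is that of [1]. For $0\le s\le1$, the inequality $\cos x\ge1-x^2/2$ and the mean value theorem give

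$$
V\ge|\widehat{p_{G'}}(sv)|-|\widehat{p_G}(sv)|
\ge e^{-\sigma's}\Big(1-\frac{R^2s^2}2\Big)-e^{-\sigma s}
\ge c\,\delta s-\frac{R^2s^2}2.
$$

Taking $s$ to be a small fixed multiple of $\delta$ gives $V\ge c\,\delta^2$.

We have $|e^{-x}-e^{-y}|\le|x-y|\max(e^{-x},e^{-y})$ and $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$. So (A2) holds with $p=1$ and $\Xi(x)=\sqrt x$, while (S) holds with $\alpha=1$. By Theorem B (i), either $V\ge c\,e^{-C/w}$, or $V\ge c\,\delta^2\ge c\,w^{4\kappa+4}\ge c\,e^{-1/w}$.

**Laplace.** The noise projected on $v$ has density $\frac r2e^{-r|x|}$, where $r=\sqrt2/\sigma$. Let $F(x)=\Pr(v\cdot X>x)$ for $X\sim p_G$, and define $\tilde r,\tilde F$ in the same way from $G'$. For $x\ge R$ we have $F(x)=\frac12\mathbb Ee^{-r(x-U)}$. Hence $F(R)\ge c$ and $F(R+1)=e^{-r}F(R)$, and likewise for $\tilde F$. The derivative of $x\mapsto e^{-\sqrt{2/x}}$ has a positive lower bound on $[\lambda_-,\lambda_+]$, so

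$$
c\,\delta\le(e^{-r}-e^{-\tilde r})F(R)
=F(R+1)-\tilde F(R+1)+e^{-\tilde r}\big(\tilde F(R)-F(R)\big)\le2V.
$$

The identity $\widehat P=(1+\xi^\top\Sigma\xi/2)\,\widehat{p_G}$ says that $P=p_G-\frac12\sum_{j,k}\Sigma_{jk}\partial_j\partial_kp_G$. So (D) holds with $\beta=2$, and Theorem B (iii) gives $w^2\le C(V+\delta)\le CV$. $\blacksquare$

## 4. The Gaussian logarithm cannot be removed

For isotropic Gaussian mixtures, [1, Theorem 6] states that $V\ge c\,e^{-C/w^2}$. Its proof reaches only a bound with an extra factor $\log(1/w)$ in the exponent, as in Theorem C. That factor is necessary, so the stated version cannot be recovered. The example is the quadrature construction of Wu and Yang [7], with a growing number of nodes.

**Proposition D.** *Let $\mathcal X=B_R$. There are pairs of Gaussian mixtures with isotropic covariances for which $w\to0$, $w>0$, and $V\le\exp(-c\,w^{-2}\log(1/w))$.*

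*Proof.* Let $k\ge3$ and let $N$ be standard normal. The $k$-point Gauss–Hermite rule is the law of a variable $H$ with $\mathbb EH^j=\mathbb EN^j$ for $j\le2k-1$. Its atoms are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{k-1}$ [8]. Hence $|H|\le2\sqrt k$.

Put $\gamma=R/(2\sqrt{dk})$. Let $P$ be the point mass at $0$, with $\Sigma=(\lambda_-+\gamma^2)I$. Let $P'$ be the law of $\gamma(H_1,\dots,H_d)$ for independent copies $H_j$ of $H$, with $\Sigma'=\lambda_-I$. These parameters are admissible for large $k$. Since $\mathbb EH^2=1$ and $\mathbb EH^4=3$, Hölder's inequality gives $\mathbb E|H|\ge1/\sqrt3$. Thus $\gamma/\sqrt3\le w\le\gamma\sqrt d$, and $w^2\asymp1/k$.

Let $\phi$ be the $N(0,\lambda_-)$ density and let $m=2k-2$. Both mixtures are product densities, so

$$
V\le d\,\big\|\mathbb E\phi(\cdot-\gamma H)-\mathbb E\phi(\cdot-\gamma N)\big\|_1.
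$$

Expand $\phi(\cdot-y)$ in $y$ through degree $m-1$. The polynomial terms cancel, and the remainder has $L^1$ norm at most $|y|^m\|\phi^{(m)}\|_1/m!$. The $m$-th Hermite polynomial has Gaussian $L^2$ norm $\sqrt{m!}$, so $\|\phi^{(m)}\|_1\le\lambda_-^{-m/2}\sqrt{m!}$. Also $\mathbb EH^m=\mathbb EN^m=(m-1)!!\le\sqrt{m!}$. Therefore, for large $k$,

$$
V\le2d\,(\gamma^2/\lambda_-)^{k-1}\le e^{-ck\log k}.\qquad\blacksquare
$$

## References

1. N. Bariletto, D. Le, A. Rinaldo and N. Ho, *Convergence rates for latent mixing measures in infinite homoscedastic location-scale mixture models*, arXiv:2605.06845 (2026).
2. X. Nguyen, *Convergence of latent mixing measures in finite and infinite mixture models*, Ann. Statist. 41 (2013), 370–400.
3. S. Bobkov and M. Ledoux, *A simple Fourier analytic proof of the AKT optimal matching theorem*, arXiv:1909.06193 (2019).
4. B. Borda and J.-C. Cuenin, *Smoothing inequalities for transport metrics in compact spaces*, arXiv:2510.21380 (2025).
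5. C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
6. T. Nguyen, D. Le, N. Bariletto and N. Ho, *Local latent recovery in infinite Gaussian mixtures: sharp near-polynomial rates*, arXiv:2612.13478 (2026).
7. Y. Wu and P. Yang, *Optimal estimation of Gaussian mixtures via denoised method of moments*, Ann. Statist. 48 (2020), 1981–2007.
8. G. H. Golub and J. H. Welsch, *Calculation of Gauss quadrature rules*, Math. Comp. 23 (1969), 221–230.
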